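\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ml}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Strongly damped waves in random media and exterior domains]{The critical exponent for strongly damped waves in random media and exterior domains}
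\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical exponent for $u_{tt}+Au+Au_t=|u|^p$, where $A=-\nabla\cdot a\nabla$, in heterogeneous media and outside obstacles. In three dimensions it equals $\frac73$, with blow-up at the critical power, for every measurable periodic coefficient field and for almost every realization of a Gaussian random field with integrable correlations. This remains true after adding a rough long-range perturbation and removing an arbitrary compact Dirichlet obstacle. Outside any non-polar planar obstacle, all small data generate global solutions if and only if $p\ge\frac{10}3$. Thus a planar obstacle moves the critical power itself from blow-up to global existence. In three dimensions, both halves of the result follow from one comparison between $A$ and the Laplacian, built on second-order homogenization correctors. No positivity of the fundamental solution is needed.
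\end{abstract}

\maketitle

\section{Introduction}

We study the threshold between global existence and blow-up for
\begin{equation}\label{Main}
\begin{cases}
u_{tt}-\nabla\cdot(a\nabla u)-\nabla\cdot(a\nabla u_t)=|u|^p,&x\in\Omega,\ t>0,\\
u=0,&x\in\partial\Omega,\ t>0,\\
(u,u_t)(0,x)=(u_0,u_1)(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $p>1$, $n\in\{2,3\}$, the set $K=\R^n\setminus\Omega$ is compact and possibly empty, and the matrix field $a$ is measurable, symmetric, bounded and uniformly elliptic.

For $K=\emptyset$ and $a=\Id$, the question was raised by D'Abbicco and Reissig \cite{DR}. Chen \cite{Chen3} answered it in three dimensions, where the critical exponent is $\frac73$. The value $\frac{10}3$ in the plane and, for radial data, the Strauss exponent in dimensions $n\ge4$ have been obtained since; see \cite{ChenRad} and the account given there. Much less is known in the presence of an obstacle. Ikehata and Inoue \cite{II} proved global existence outside a planar obstacle for $p>6$ in 2008 (see also \cite{CF}), whereas the blow-up range in \cite{Fino} does not go beyond $\frac{n+1}{n-1}$.\footnote{An earlier version of \cite{Fino}, arXiv:1804.01689, announced blow-up up to the Strauss exponent. Theorem~\ref{Thm-Global} shows that small solutions are global in part of that range.} We know of no sharp result for any obstacle or any non-constant $a$. We prove that the critical exponent is $\frac73$ in three-dimensional periodic and random media, with or without an obstacle, and that it is $\frac{10}3$ outside a planar obstacle. In each case we also decide the critical power.

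The proof in \cite{Chen3} uses Fourier multipliers, spherical means and the positivity of the fundamental solution, and none of these is available for \eqref{Main}. Gaussian bounds for the heat kernel of $\nabla\cdot a\nabla$ do hold, but they carry no information about the wave front. In three dimensions they give blow-up for $p<2$ and global existence for $p>\frac52$, which is the gap left in \cite{DR}.

The expected threshold comes from the mass of the source. At time $t$, the damping has removed the wavelengths below $\ell=\sqrt t$. In a homogeneous medium, the linear solution has size $t^{-\frac34(n-1)}$ on a shell of radius $t$ and width $\ell$, so that
\[
\int|u(t,x)|^p\dd x\approx t^{\,n-\frac12-\frac34(n-1)p}.
\]
This is integrable in time when $p>\frac73$ for $n=3$, and when $p>\frac{10}3$ for $n=2$. For this count to survive in a heterogeneous medium, a wave of wavelength $\ell$ must keep its shape during $\ell$ periods. First-order homogenization makes a relative error $\ell^{-1}$ per period, and so it just fails. Second-order correctors reduce the error to essentially $\ell^{-3/2}$ in a three-dimensional random medium, which is enough. A planar obstacle acts differently. It divides the amplitude by $\log t$ and weights the mass by $\log t$. At $p=\frac{10}3$, this turns the divergent integral of $t^{-1}$ into the convergent integral of $t^{-1}(\log t)^{1-p}$.

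Our main tool is Lemma~\ref{Lem-Compare}, which compares $-\nabla\cdot a\nabla$ with $-\Delta$ on functions supported in a shell. It yields the decay of the linear solution. It also shows that a nonnegative solution of the \emph{undamped, constant-coefficient} wave equation becomes a nonnegative approximate solution of the adjoint problem after two applications of the resolvent. Testing with this function bounds the mass of $|u|^p$ up to time $\ell^2$ from below by the $p$-th power of the mass up to time $\ell$, which forces blow-up. In the plane, we use instead a low-energy resolvent estimate and an explicit complex solution of the wave equation that imitates scattering by the obstacle.

Several ideas come from earlier work. The approximation by diffusion waves is that of \cite{ITY}. The a priori bound is the test function method of \cite{Zhang}, and solutions of the wave equation serve as test functions in \cite{ISW,SW}. The passage from time $\ell$ to time $\ell^2$ appears in pointwise form in \cite{Chen3}, and a recursion for the mass of the source is used for radial solutions in \cite{ChenRad}. Long-time homogenization of waves is developed in \cite{SS,BG} and combined with free dispersion in \cite{DG}. The gain from second-order correctors in weak norms is due to \cite{BFFO}. We quote corrector bounds from \cite{DO} and a cut-off resolvent bound from \cite{CD}.

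\medskip
\paragraph{Notation.}
We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Constants may depend on $a$, $K$ and the exponents. We set $\langle x\rangle=(1+|x|^2)^{1/2}$, $B_R=B(0,R)$ and $p'=\frac p{p-1}$, and $\|\cdot\|_q$ is the norm of $L^q$. Functions on $\Omega$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Further, $[f](x)=\|f\|_{L^2(B(x,1))}$, and $(f)_z$ is the mean of $f$ over $B(z,1)$. Repeated indices are summed, and $(\nabla\cdot Y)_k=\partial_mY_{km}$ for a matrix field $Y$. We fix $R_0\ge1$ with $K\subset B_{R_0}$, and a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.

\section{Main results}

Let $A$ be the self-adjoint operator in $L^2(\Omega)$ given by the form $\int a\nabla u\cdot\nabla v$ on $H_0^1(\Omega)$. Let $S_0(t)$ and $S_1(t)$ be the position and velocity propagators of $\partial_t^2+A+A\partial_t$. The data space $\ml A$ is defined by the norm
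\[
\|(u_0,u_1)\|_{\ml A}=\sum_{j=0,1}\bigl(\|\langle x\rangle u_j\|_1+\|u_j\|_\infty\bigr).
\]
A mild solution on $[0,T)$ is a real function $u\in\ml C([0,T),L^2\cap L^\infty)$ satisfying
\begin{equation}\label{Mild}
u(t)=S_0(t)u_0+S_1(t)u_1+\int_0^tS_1(t-s)|u(s)|^p\dd s.
\end{equation}
Each pair in $\ml A$ generates a unique maximal mild solution (Section~\ref{Sec-Prop}), whose existence time we call $T_{\max}$.

\begin{defi}\label{Def-Adm}
The field $a$ on $\R^3$ is \emph{admissible} if $|a-a^\sharp|\lesssim\langle x\rangle^{-5/8}$ for a symmetric, bounded, uniformly elliptic field $a^\sharp$ with the following property. There are functions $\phi_i,\psi_{ij}\in H^1_{\rm loc}$, skew-symmetric matrix fields $\sigma_i,\tau_{ij}\in L^2_{\rm loc}$ and constant vectors $E_{ij}$ such that
\begin{gather}
a^\sharp(e_i+\nabla\phi_i)=e_i+\nabla\cdot\sigma_i,\qquad a^\sharp(\phi_ie_j+\nabla\psi_{ij})-\sigma_ie_j=E_{ij}+\nabla\cdot\tau_{ij},\label{H1}\\
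\xi_i\xi_jE_{ij}\cdot\xi=0\quad\text{for all }\xi\in\R^3,\label{H2}
\end{gather}
and, for every $\eps>0$ and all $x,z\in\R^3$,
\begin{equation}\label{H3}
\begin{gathered}
[(\phi,\nabla\phi,\sigma,\nabla\psi)](x)\le C_\eps\langle x\rangle^\eps,\\
[(\psi,\tau)-(\psi,\tau)_z](x)\le C_\eps\langle x-z\rangle^{\frac12}\bigl(\langle x\rangle+\langle z\rangle\bigr)^\eps.
\end{gathered}
\end{equation}
\end{defi}

These are the usual correctors of first and second order, with the homogenized matrix normalized to $\Id$. We work in two settings.
\begin{itemize}
\item[(I)] $n=3$, the field $a$ is admissible, and $K$ is any compact set, possibly empty.
\item[(II)] $n=2$, $a=\Id$, and $K$ is a non-polar compact set. This means that $\ml C_0^\infty(\Omega)$ is not dense in $H^1(\R^2)$, and it holds, for instance, if $K$ contains a segment.
\end{itemize}
Let $h\ge0$ solve $\nabla\cdot(a\nabla h)=0$ in $\Omega$ with the Dirichlet condition, normalized at infinity by $h\to1$ in (I) and by $h\sim\log|x|$ in (II). See Section~\ref{Sec-Heat} for its properties.

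\begin{theorem}[Small data global existence]\label{Thm-Global}
In setting {\rm(I)}, let $p>\frac73$ and $\frac73<q\le\min\{p,\frac{12}5\}$. In setting {\rm(II)}, let $p\ge q=\frac{10}3$. There is $\delta>0$ such that $T_{\max}=\infty$ whenever $\|(u_0,u_1)\|_{\ml A}\le\delta$, and then
\[
\|u\|_{L^\infty((0,\infty)\times\Omega)}+\|u\|_{L^q((0,\infty)\times\Omega)}\lesssim\|(u_0,u_1)\|_{\ml A}.
\]
\end{theorem}

\begin{theorem}[Finite-time blow-up]\label{Thm-Blowup}
Let $1<p\le\frac73$ in setting {\rm(I)}, or $1<p<\frac{10}3$ in setting {\rm(II)}. If $(u_0,u_1)\in\ml A$ and
\[
M_1:=\int_\Omega u_1h\dd x>0,
\]
then $T_{\max}<\infty$.
\end{theorem}

The condition $M_1>0$ is met by arbitrarily small data in $\ml C_0^\infty(\Omega)$. Together with Appendix~\ref{App}, the two theorems give the following classification.

\begin{coro}[Critical exponent]\label{Coro}
Let $a^\sharp$ be a symmetric, bounded, uniformly elliptic field on $\R^3$ of one of the following types:
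\begin{itemize}
\item[(a)] $a^\sharp$ is measurable and periodic with respect to a lattice, for instance constant;
\item[(b)] $a^\sharp(x)=a_0(G(x))$, where $a_0\in\ml C_b^2$ and the vector-valued Gaussian field $G$ is the convolution of white noise with an even kernel $c$ such that $\int\sup_{B(x,1)}|c|\dd x<\infty$.
\end{itemize}
Then the following holds, almost surely in case {\rm(b)}. For every compact $K\subset\R^3$ and every $a$ as in \eqref{Main} with $|a-a^\sharp|\lesssim\langle x\rangle^{-5/8}$, all sufficiently small data in $\ml A$ generate global solutions if and only if $p>\frac73$.

For $a=\Id$ outside a non-polar compact set in $\R^2$, all sufficiently small data in $\ml A$ generate global solutions if and only if $p\ge\frac{10}3$.
\end{coro}

\begin{remark}
The obstacle need not be smooth or non-trapping, and the contrast of the medium is arbitrary. The case $K=\emptyset$, $a=\Id$ of (I) recovers the threshold of \cite{Chen3}. In the whole plane, the power $\frac{10}3$ leads to blow-up (Remark~\ref{Rem-Plane}), so the obstacle changes the outcome at the critical power.
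\end{remark}

\begin{remark}
We do not claim that the rate $\frac58$ is optimal. We do not treat dimensions $n\ge4$, planar random media, or damping coefficients that differ from $a$.
\end{remark}

\section{Linear preliminaries}

\subsection{The heat kernel and the harmonic weight}\label{Sec-Heat}

The semigroup $\e^{-tA}$ is a contraction on every $L^q$, and its kernel satisfies \cite[Chapter~3]{Davies}
\begin{equation}\label{Gauss}
0\le\e^{-tA}(x,y)\lesssim t^{-\frac n2}\e^{-c|x-y|^2/t}.
\end{equation}
Let $q_1\le q_2$ and $\beta=\frac n2(\frac1{q_1}-\frac1{q_2})$. Then $\e^{-tA}$ maps $L^{q_1}$ to $L^{q_2}$ with norm $O(t^{-\beta})$, and $(1+A)^{-\alpha}$ does so boundedly for $\alpha>\beta$.

In setting (I), $1-h$ is the capacitary potential of $K$ \cite{LSW}. Equivalently, $h(x)$ is the probability that the diffusion generated by $\nabla\cdot a\nabla$ and started at $x$ never meets $K$. Thus
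\begin{equation}\label{h3}
0\le h\le1,\qquad\nabla h\in L^2,\qquad\e^{-tA}h=h,\qquad1-h\lesssim\langle x\rangle^{-1}.
\end{equation}
In setting (II), $h$ is the Green function with pole at infinity \cite[Section~1.1]{CD}. It is locally bounded, and $\zeta h\in\ml D(A)$ for all $\zeta\in\ml C_0^\infty(\R^2)$. For large $|x|$,
\begin{equation}\label{h2}
h=\log|x|+c_K+h_1,\qquad\Delta h_1=0,\qquad|h_1|+|x||\nabla h_1|\lesssim|x|^{-1}.
\end{equation}
Since $h$ is nonnegative and harmonic, $\e^{-tA}h\le h$.

\subsection{The propagators}\label{Sec-Prop}

Put $W(t)=A^{-1/2}\sin(tA^{1/2})$ and $U(t)=\e^{-tA/2}W(t)$.

\begin{lemma}[Basic bounds]\label{Lem-Prop}
With the Bessel function $J_0$, one has
\begin{align}
S_1(t)&=\int_0^t\e^{2s-t}J_0\bigl(2\sqrt{s(t-s)}\bigr)\e^{-sA}\dd s,\label{S1}\\
S_0(t)&=\e^{-t}+S_1(t)-\int_0^t\e^{-s}S_1(t-s)\dd s.\label{S0}
\end{align}
Moreover,
\begin{equation}\label{Linf}
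\|S_1(t)f\|_\infty\lesssim\|f\|_1+\e^{-t/4}\|f\|_\infty\quad\text{for }t\ge0.
\end{equation}
If $q\ge2$ and $\frac n2(1-\frac1q)<1$, then
\begin{equation}\label{Diffusion}
\|S_1(t)f-U(t)f\|_q\lesssim t^{-\frac n2(1-\frac1q)}\|f\|_1\quad\text{for }t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Replace $A$ by a number $\lambda\ge0$. The Laplace transforms of $S_1$ and $S_0$ are $1/\Pi$ and $(z+\lambda)/\Pi$, where $\Pi=z^2+(1+z)\lambda$. The transform of $t\mapsto J_0(2\sqrt{st})$ is $z^{-1}\e^{-s/z}$. Comparing transforms gives \eqref{S1} and \eqref{S0}. Since $|J_0|\le1$, we obtain \eqref{Linf} for $t\le1$.

Let $t\ge1$. For $\lambda\le1$, we have $S_1=\e^{-t\lambda/2}\sin(t\varpi)/\varpi$ with $\varpi=(\lambda-\lambda^2/4)^{1/2}$. Hence
\[
|S_1|\le t\e^{-t\lambda/2},\qquad|S_1-U|\lesssim(\lambda^{1/2}+t\lambda)\e^{-t\lambda/2}\lesssim\e^{-t\lambda/4}.
\]
For $\lambda\ge1$, both roots of $\Pi$ have real part at most $-\frac12$, and their distance is comparable to $\lambda$ for large $\lambda$. Hence $|S_1|+|U|\lesssim\e^{-t/4}(1+\lambda)^{-1}$.

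A function of $A$ bounded by $\e^{-t\lambda/4}$ has the form $\e^{-tA/8}B\e^{-tA/8}$ with $B$ a contraction on $L^2$. It therefore maps $L^1$ to $L^q$ with norm $O(t^{-\frac n2(1-\frac1q)})$ for $2\le q\le\infty$. Likewise, a function bounded by $(1+\lambda)^{-1}$ maps $L^2$ to $L^\infty$, and maps $L^1$ to $L^q$ when $\frac n2(1-\frac1q)<1$. Both estimates follow, since $t^{1-n/2}\le1$ and $\|f\|_2\le\|f\|_1+\|f\|_\infty$.
\end{proof}

By \eqref{S1} and \eqref{S0}, the propagators are norm-continuous in $t$ on $L^2\cap L^\infty$. The map $u\mapsto|u|^p$ is locally Lipschitz on this space, so the contraction principle gives a unique maximal mild solution.

Let $\ml L=\partial_t^2+A-A\partial_t$. If $u$ is a global solution and $\Phi\in\ml C^2([0,\infty),\ml D(A))$ vanishes for large $t$, then
\begin{equation}\label{Weak}
\iint|u|^p\Phi+\int\bigl(u_1\Phi-u_0\Phi_t+u_0A\Phi\bigr)\big|_{t=0}=\iint u\,\ml L\Phi.
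\end{equation}
To see this, apply a bounded spectral projection of $A$ to \eqref{Mild}, integrate by parts in $t$, and let the projection tend to the identity.

\subsection{Comparison with the Laplacian}

For $v\in\ml C_0^\infty(\R^3)$ and $w\in\ml D(A)$, put $\ml E(v,w)=\langle v,Aw\rangle+\langle\Delta v,w\rangle$.

\begin{lemma}[Comparison on a shell]\label{Lem-Compare}
Assume {\rm(I)}. Let $1\le r\le\ell$, $s\ge0$ and $y\in\R^3$. Let $v\in\ml C_0^\infty(\R^3)$ be supported in $\{x:||x-y|-s|\le\ell\}$, with $|\nabla^jv|\le r^{-j}$ for $0\le j\le3$. Then, for every $\eps>0$ and $w\in\ml D(A^{3/2})$,
\[
|\ml E(v,w)|\le C_\eps(\ell+s+|y|)^\eps\,m\,\|A^{1/2}(1+r^2A)w\|_2,
\]
where
\[
m=\frac{\ell^{\frac12}(\ell+s)}r\Bigl(r^{-\frac32}+(\ell+s)^{-\frac58}\Bigr)+\mathbf 1_{\{|s-|y||\le\ell+R_0\}}.
\]
\end{lemma}

\begin{proof}
In this proof, $\lessapprox$ allows a factor $C_\eps(\ell+s+|y|)^\eps$ for every $\eps>0$. Normalize $\|A^{1/2}(1+r^2A)w\|_2=1$. Then $w$ and $Aw$ belong to $H^1(\R^3)$, and
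\begin{equation}\label{wnorm}
\|\nabla w\|_2+r\|Aw\|_2+r^2\|\nabla Aw\|_2\lesssim1.
\end{equation}
Using a partition of unity, write $v=\sum_zv_z$ with $z\in r\mathbb Z^3$, $v_z$ supported in $B(z,2r)$, and $|\nabla^jv_z|\lesssim r^{-j}$. We keep only the $z$ with $v_z\ne0$. Put $\psi^z=\psi-(\psi)_z$ and $\tau^z=\tau-(\tau)_z$. These also satisfy \eqref{H1}, and $[(\psi^z,\tau^z)]\lessapprox r^{1/2}$ on $B(z,9r)$ by \eqref{H3}.

\emph{Step 1: a potential for the first corrector.} For a unit vector $\xi$, write $\phi=\xi_i\phi_i$, $\sigma=\xi_i\sigma_i$, $\psi=\xi_i\xi_j\psi^z_{ij}$, and define $\tau$ and $E$ in the same way. Put $g=\xi+\nabla\phi$. By \eqref{H1}, the field $a^\sharp g=\xi+\nabla\cdot\sigma$ is divergence free, and
\[
a^\sharp(\phi\xi+\nabla\psi)-\sigma\xi=E+\nabla\cdot\tau.
\]
Take the scalar product with $g$. As $a^\sharp$ is symmetric and $\sigma,\tau$ are skew-symmetric,
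\begin{gather*}
\phi\,\xi\cdot a^\sharp g-g\cdot\sigma\xi=\phi-\nabla\cdot(\phi\sigma\xi),\qquad\nabla\psi\cdot a^\sharp g=\nabla\cdot(\psi a^\sharp g),\\
g\cdot E=\xi\cdot E+\nabla\cdot(\phi E),\qquad g\cdot(\nabla\cdot\tau)=-\nabla\cdot(\tau g).
\end{gather*}
These product rules are justified by mollifying $\phi$ and $\psi$. Therefore
\begin{equation}\label{theta}
\phi=\xi\cdot E+\nabla\cdot\Theta,\qquad\Theta=\phi\sigma\xi-\psi a^\sharp g+\phi E-\tau g,
\end{equation}
and $\xi\cdot E=0$ by \eqref{H2}. The $L^1$ norm of $\Theta$ on unit balls centered in $B(z,9r)$ is $\lessapprox r^{1/2}$.

Fix a radial $\varrho\in\ml C_0^\infty(B_1)$ of integral one. Newton's theorem gives a field $\ml K\in L^1$, supported in $\overline{B_1}$, with $\nabla\cdot\ml K=\delta_0-\varrho$. Taking $\xi=e_i$ and $\theta_i^z=\ml K*\phi+\varrho*\Theta$, we obtain
\[
\phi_i=\nabla\cdot\theta_i^z,\qquad[\theta^z_i]\lessapprox r^{\frac12}\quad\text{on }B(z,3r).
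\]

\emph{Step 2: the two-scale expansion.} Define the compactly supported $H^1$ function
\[
V=v+\phi_i\partial_iv+\sum_z\psi^z_{ij}\partial_{ij}v_z.
\]
By \eqref{H3}, we have $[V]\lessapprox1$ and $[\nabla V]\lessapprox r^{-1}$. By \eqref{H1},
\[
a^\sharp\nabla V=\nabla v+E_{ij}\partial_{ij}v+\nabla\cdot\Bigl(\sigma_i\partial_iv+\sum_z\tau^z_{ij}\partial_{ij}v_z\Bigr)+\Xi,\qquad\Xi=\sum_z(a^\sharp\psi^z_{ij}-\tau^z_{ij})\nabla\partial_{ij}v_z.
\]
The second term on the right is divergence free by \eqref{H2}, and the third by skew-symmetry. Both lie in $L^2$, so both are orthogonal to $\nabla w$.

Let $\chi$ be smooth, zero near $K$, and equal to one outside $B_{R_0}$. Then $\chi V\in H_0^1(\Omega)$, so $\langle\chi V,Aw\rangle=\int a\nabla(\chi V)\cdot\nabla w$. Consequently,
\begin{equation}\label{Split}
\begin{aligned}
\ml E(v,w)={}&\langle v-V,Aw\rangle+\int\Xi\cdot\nabla w+\int(a-a^\sharp)\nabla V\cdot\nabla w\\
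&+\Bigl(\langle(1-\chi)V,Aw\rangle-\int a\nabla\bigl((1-\chi)V\bigr)\cdot\nabla w\Bigr).
\end{aligned}
\end{equation}

\emph{Step 3: the four terms.} Let $\Sigma$ be the unit neighborhood of the shell. Integrating over spheres centered at $y$ gives
\[
|\Sigma|\lesssim\ell(\ell+s)^2,\qquad\int_\Sigma\langle x\rangle^{-\frac54}\dd x\lesssim\ell(\ell+s)^{\frac34}.
\]
By Step 1,
\[
\langle v-V,Aw\rangle=\sum_z\int\theta^z_i\cdot\nabla(\partial_iv_z\,Aw)-\sum_z\int\psi^z_{ij}\partial_{ij}v_z\,Aw.
\]
The balls $B(z,2r)$ have bounded overlap. So \eqref{wnorm} shows that the first two terms in \eqref{Split} are $\lessapprox r^{-5/2}|\Sigma|^{1/2}$. The third is $\lessapprox r^{-1}\|\langle x\rangle^{-5/8}\|_{L^2(\Sigma)}$. The fourth is $\lessapprox1$, and it vanishes unless the shell meets $B_{R_0}$. The sum of these bounds is $\lessapprox m$.
\end{proof}

\section{Small data global existence}

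\subsection{Decay in three dimensions}

\begin{prop}[Diffusion-wave decay]\label{Prop-3D}
Assume {\rm(I)} and $2\le q\le\frac{12}5$. If $f\in L^2$ is supported in $B(y,1)$, then, for $t\ge1$ and $\eps>0$,
\[
\|U(t)f\|_q\le C_\eps(t\langle y\rangle)^\eps\,t^{-\frac32+\frac5{2q}}\|f\|_1.
\]
\end{prop}

\begin{proof}
Let $\|f\|_1=1$ and $0<\eps<1$. Here $\lessapprox$ allows a factor $C_\eps(t\langle y\rangle)^{C\eps}$. Put
\[
\ell=\sqrt t,\qquad r=\ell^{11/12},\qquad P=\e^{-tA/8},\qquad b=P^2f,
\]
so that $U(t)f=P^2W(t)b$. By \eqref{Gauss} and the spectral theorem, $|b|\lesssim\ell^{-3}\e^{-c|x-y|^2/\ell^2}$ and $\|\nabla b\|_2\lesssim\ell^{-5/2}$. The truncation $b_1=\eta(|x-y|/\ell^{1+\eps})b$ therefore satisfies
\[
\|b-b_1\|_2\le C_\eps\ell^{-3},\qquad\|\nabla b_1\|_2\lesssim\ell^{-\frac52},\qquad\|\nabla b_1\|_1\lessapprox\ell^{-1}.
\]
Let $b_2=r^{-3}\varrho(\cdot/r)*b_1$ with $\varrho$ as above. Since $|1-\widehat\varrho(r\xi)|\lesssim r^2|\xi|^2$, Plancherel's theorem gives $|\langle b_1-b_2,w\rangle|\lesssim r^2\|\nabla b_1\|_2\|\nabla w\|_2$ for $w\in H^1(\R^3)$. Take $w=W(t)g$, for which $\|\nabla w\|_2\lesssim\|g\|_2$, and use $\|W(t)\|_{L^2\to L^2}\le t$ for $b-b_1$. We obtain
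\begin{equation}\label{DataError}
\|W(t)(b-b_2)\|_2\lessapprox r^2\ell^{-\frac52}=\ell^{-\frac23}.
\end{equation}

Let $v$ solve $v_{ss}=\Delta v$ in $\R^3$ with data $(0,b_2)$. By Huygens' principle, $v(s)$ is supported where $||x-y|-s|\le3\ell^{1+\eps}$. Kirchhoff's formula gives
\begin{equation}\label{Kirchhoff}
r^j|\nabla^jv(s)|\lesssim r^j\min\bigl\{s\|\nabla^jb_2\|_\infty,\ s^{-1}\|\nabla^{j+1}b_2\|_1\bigr\}\lessapprox\frac1{\ell(\ell+s)}.
\end{equation}
In particular, $\|v(t)\|_q\lessapprox\ell^{-3+5/q}$, which is the asserted rate.

For $g\in L^2$ with $\|g\|_2=1$, put $w(s)=W(t-s)Pg$. The derivative of $\langle v_s,w\rangle-\langle v,w_s\rangle$ is $\ml E(v,w)$. Hence
\[
\langle Pv(t)-PW(t)b_2,g\rangle=\int_0^t\ml E(v(s),w(s))\dd s.
\]
Since $r\le\ell$, we have $\|A^{1/2}(1+r^2A)w(s)\|_2\lesssim1$. Lemma~\ref{Lem-Compare} and \eqref{Kirchhoff} now give
\begin{align*}
\|Pv(t)-PW(t)b_2\|_2&\lessapprox\int_0^{\ell^2}\Bigl(\frac{r^{-3/2}+(\ell+s)^{-5/8}}{\ell^{1/2}r}+\frac{\mathbf 1_{\{|s-|y||\le3\ell^{1+\eps}+R_0\}}}{\ell^2}\Bigr)\dd s\\
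&\lessapprox\ell^{\frac32}r^{-\frac52}+\ell^{\frac14}r^{-1}+\ell^{-1}\lesssim\ell^{-\frac23}.
\end{align*}
Finally, $U(t)f=P^2v(t)+P\bigl(PW(t)b-Pv(t)\bigr)$, and $P$ maps $L^2$ to $L^q$ with norm $O(\ell^{-3/2+3/q})$. With \eqref{DataError},
\[
\|U(t)f\|_q\lessapprox\ell^{-3+\frac5q}+\ell^{-\frac{13}6+\frac3q}.
\]
The first term dominates for $q\le\frac{12}5$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Decay outside a planar obstacle}

In this subsection we assume (II) and fix $q=\frac{10}3$. We use the following consequence of \cite[Theorem~1]{CD}: for every $R>0$, the operator $\mathbf 1_{B_R}(A+k^2)^{-1}\mathbf 1_{B_R}$ is bounded on $L^2$, uniformly for $\re k>0$ and $|k|$ sufficiently small.

\begin{lemma}[Low-energy resolvent bound]\label{Lem-Res}
For $\re k>0$, $|k|$ sufficiently small and $f\in L^1\cap L^2$,
\[
\|(A+k^2)^{-1}f\|_q\lesssim N(k)\|f\|_1,\qquad N(k):=|k|^{-\frac12}(\re k)^{-\frac1{10}}.
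\]
\end{lemma}

\begin{proof}
The free resolvent kernel is $\Gamma(x)=\frac1{2\pi}K_0(k|x|)$, with the modified Bessel function $K_0$. It satisfies $\Gamma=-\frac1{2\pi}\log|kx|+O(1)$ for $|kx|\le1$, and
\[
|\Gamma|\lesssim|kx|^{-\frac12}\e^{-|x|\re k},\qquad|\nabla\Gamma|\lesssim\bigl(|x|^{-1}+|k|^{\frac12}|x|^{-\frac12}\bigr)\e^{-|x|\re k}.
\]
Hence $\|\Gamma\|_q+\|\nabla\Gamma\|_{L^q(|x|>1)}+\|\nabla\Gamma\|_{L^{5/4}(B_1)}\lesssim N(k)$. Let $\chi$ be smooth, zero near $K$, and equal to one outside $B_{R_0}$. For $w=(A+k^2)^{-1}f$, we have
\begin{align}
\chi w&=\Gamma*(\chi f+w\Delta\chi)-2\,\partial_j\Gamma*(w\,\partial_j\chi),\label{Glue}\\
w&=(1+A)^{-1}\bigl(f+(1-k^2)w\bigr).\label{Shift}
\end{align}

First let $f$ be supported in $B_{R_0}$, with $\|f\|_2=1$. The quoted bound gives $\|w\|_{L^2(B_{3R_0})}\lesssim1$. By \eqref{Glue}, $w=\mu\Gamma+O(1)$ for $|x|\ge2R_0$, where $\mu=\int(\chi f+w\Delta\chi)$. Taking the $L^2$ norm over $2R_0\le|x|\le3R_0$ shows that $|\mu|\lesssim1/\log(1/|k|)$. Thus $|w|\lesssim1$ for $|x|\ge2R_0$. Since $(1+A)^{-1}$ maps $L^2+L^\infty$ to $L^\infty$, \eqref{Shift} gives $\|w\|_\infty\lesssim1$.

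For general $f$, duality now yields $\|w\|_{L^2(B_{R_0})}\lesssim\|f\|_1$. By \eqref{Glue} and Young's inequality, $\|\chi w\|_q\lesssim N(k)\|f\|_1$. The lemma follows from \eqref{Shift}, because $(1+A)^{-1}$ maps $L^1+L^2+L^q$ to $L^q$.
\end{proof}

\begin{prop}[Logarithmic gain]\label{Prop-2D}
There is $T_0$ such that, for $T\ge T_0$ and $f\in L^2$ supported in $B(y,1)$,
\[
\Bigl(\int_T^{2T}\|U(t)f\|_q^q\dd t\Bigr)^{\frac1q}\lesssim(\log T)^{\frac1{10}}\min\Bigl\{1,\frac{\log(\e+|y|)}{\log T}\Bigr\}\|f\|_1.
\]
\end{prop}

\begin{proof}
Let $\|f\|_1=1$, $P=\e^{-TA/4}$ and $b=Pf$. We have $\|b\|_1\le1$ and $\int|b|h\le\int|f|h\lesssim\log(\e+|y|)$. Moreover, $h\gtrsim\log T$ for $|x|\ge T^{1/4}$, while \eqref{Gauss} gives $\int_{|x|\le T^{1/4}}|b|\lesssim T^{-1/2}$. Therefore
\[
\|b\|_1\lesssim\min\bigl\{1,\log(\e+|y|)/\log T\bigr\}.
\]
For $t\ge T$, we have $\|U(t)f\|_q\le\|W(t)Pb\|_q$. The Fourier transform in $t$ of $\mathbf 1_{\{t>0\}}\e^{-t/T}W(t)Pb$ at $\nu$ is $(A+k^2)^{-1}Pb$, with $k=T^{-1}+i\nu$. By the Hausdorff--Young inequality in $t$ and Minkowski's inequality, the left-hand side in the proposition is at most
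\[
C\Bigl(\int_\R\|(A+k^2)^{-1}Pb\|_q^{\frac{10}7}\dd\nu\Bigr)^{\frac7{10}}.
\]
Put $\nu_0=(32T^{-1}\log T)^{1/2}$. By Lemma~\ref{Lem-Res}, the range $|\nu|\le\nu_0$ contributes at most
\[
CT^{\frac1{10}}\nu_0^{\frac15}\|b\|_1\approx(\log T)^{\frac1{10}}\|b\|_1.
\]
For $|\nu|\ge\nu_0$ and $\lambda\ge0$, we have $\e^{-T\lambda/8}|\lambda+k^2|^{-1}\lesssim\nu^{-2}$. Indeed, if $\lambda\le\nu^2/4$, then $|\lambda+k^2|\ge\nu^2/2$. Otherwise we use $|\im k^2|=2|\nu|/T$ and $T|\nu|\e^{-T\nu^2/32}\lesssim1$. Factoring out $\e^{-TA/16}$ on both sides gives $\|(A+k^2)^{-1}Pb\|_q\lesssim\nu^{-2}T^{-7/10}\|b\|_1$. So this range contributes at most $C\nu_0^{-13/10}T^{-7/10}\|b\|_1\lesssim\|b\|_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm-Global}}

Let $\omega=\langle x\rangle^\kappa$ with $\kappa=\frac{3q-7}4$ in setting (I), and let $\omega=\log(\e+|x|)$ in setting (II). Write $\|u\|_{L^q(\omega)}^q=\int_0^\infty\int_\Omega\omega|u|^q$.

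\begin{prop}[Space-time estimate]\label{Prop-ST}
For $f\in L^2$, one has $\|S_1(\cdot)f\|_{L^q(\omega)}\lesssim\|\omega f\|_1$.
\end{prop}

\begin{proof}
Decompose $f$ over a grid of small cubes. By the triangle inequality, we may assume that $f$ is supported in $B(y,1)$ and $\|f\|_1=1$. We must show that $\iint\omega|S_1(t)f|^q\lesssim\omega(y)^q$.

By \eqref{S1}, $|S_1(t)f|\le\e^t\int_0^t\e^{-sA}|f|\dd s$. Also $\omega(x)\lesssim\omega(y)\langle x-y\rangle$ and $\frac n2(1-\frac1q)<1$. So \eqref{Gauss} shows that any bounded time interval contributes $O(\omega(y))$. If $t\ge1$ and $|x-y|\ge C_0t$ with $C_0$ large, then
\[
|S_1(t)f(x)|\lesssim\e^{t-c|x-y|^2/t}\le\e^{-t-|x-y|},
\]
and this region also contributes $O(\omega(y))$. It remains to consider large $t$ and $|x-y|\le C_0t$.

In setting (I), we have $\omega(x)\lesssim(t\langle y\rangle)^\kappa$ there, and $\frac{5-3q}2=-1-2\kappa$. By \eqref{Diffusion} and Proposition~\ref{Prop-3D} with $q\eps=\kappa/2$, the contribution is at most
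\[
C\int_1^\infty(t\langle y\rangle)^{\frac{3\kappa}2}t^{-1-2\kappa}\dd t\lesssim\omega(y)^{\frac32}.
\]
In setting (II), we have $\omega(x)\lesssim\omega(y)+j$ for $2^j\le t\le2^{j+1}$. By \eqref{Diffusion} and Proposition~\ref{Prop-2D}, the contribution is at most
\[
C\sum_{j\ge1}(\omega(y)+j)\Bigl(j^{\frac13}\min\Bigl\{1,\frac{\omega(y)}j\Bigr\}^{\frac{10}3}+2^{-\frac{4j}3}\Bigr)\lesssim\omega(y)^{\frac73}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Global}]
Let $X$ be the Banach space of all $u\in\ml C([0,\infty),L^\infty)$ with
\[
\|u\|_X=\sup_{t\ge0}\|u(t)\|_\infty+\|u\|_{L^q(\omega)}<\infty.
\]
Put $\|F\|_Y=\iint\omega|F|+\sup_t\|F(t)\|_\infty$. By \eqref{Linf}, Proposition~\ref{Prop-ST} and Minkowski's inequality,
\[
\Bigl\|\int_0^tS_1(t-s)F(s)\dd s\Bigr\|_X\lesssim\|F\|_Y.
\]
The same estimates and \eqref{S0} give $\|S_0u_0+S_1u_1\|_X\lesssim\|(u_0,u_1)\|_{\ml A}$. Since $p\ge q$, H\"older's inequality gives
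\[
\bigl\||u|^p-|\tilde u|^p\bigr\|_Y\lesssim\bigl(\|u\|_X+\|\tilde u\|_X\bigr)^{p-1}\|u-\tilde u\|_X.
\]
For small data, the right-hand side of \eqref{Mild} is therefore a contraction on a ball of $X$ with radius $C\|(u_0,u_1)\|_{\ml A}$. Its fixed point satisfies $|u|^p\in L^2((0,\infty)\times\Omega)$. Hence $u\in\ml C([0,\infty),L^2)$, and $u$ is a global mild solution.
\end{proof}

\section{Blow-up in three dimensions}\label{Sec-Blow3}

In this section and the next, we suppose that $M_1>0$ and $T_{\max}=\infty$, and we derive a contradiction. Constants may now depend on the data. We study the nondecreasing function
\[
\ml I(\ell)=\int_0^\ell\int_{B_\ell}|u|^ph\dd x\dd t.
\]

\begin{lemma}[Iteration]\label{Lem-Iter}
Let $p\ge2$. Suppose that $\ml I(\ell)\lesssim\ell^4$ and $1+\ml I(\ell)\le C\ell^{-\gamma}\ml I(6\ell^2)^{1/p}$ for all large $\ell$. Then $\gamma\le0$. If $\gamma=0$ and $p>2$, then $\ml I$ is bounded.
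\end{lemma}

\begin{proof}
Let $\alpha=\limsup_{\ell\to\infty}\log(1+\ml I(\ell))/\log\ell$, so that $0\le\alpha\le4$. The hypothesis gives $\alpha\le-\gamma+2\alpha/p\le\alpha-\gamma$. Hence $\gamma\le0$.

If $\gamma=0$, then $H=\log(1+\ml I)-p'\log C$ satisfies $H(\ell)\le H(6\ell^2)/p$. Iterating $j$ times gives $H(\ell)\le p^{-j}H\bigl((6\ell)^{2^j}/6\bigr)\le C_\ell(2/p)^j$. For $p>2$, we conclude that $H(\ell)\le0$.
\end{proof}

\subsection{Positive test functions}

For the rest of this section we assume (I). By \eqref{h3}, we can fix $R_1\ge R_0$ with $h\ge\frac12$ for $|x|\ge R_1$. For $r\ge1$, put $\ml R=(1+r^2A)^{-1}$. Then $\ml Rh=h$ and $A\ml R=r^{-2}(1-\ml R)$. By \eqref{Gauss}, there is $c_0>0$ such that
\begin{equation}\label{Rkernel}
0\le\ml R(x,y)\lesssim r^{-2}|x-y|^{-1}\e^{-2c_0|x-y|/r}.
\end{equation}

\begin{lemma}[Slowly varying multiples of $h$]\label{Lem-Doob}
If $\mu>0$ and $|\nabla\log\mu|\le c_0/r$, then $\ml R(h\mu)\approx h\mu$. If $f$ is bounded and Lipschitz, then
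\begin{equation}\label{Lip}
|\ml R(hf)-hf|+|\ml R^2(hf)-hf|\le C_1r\|\nabla f\|_\infty h.
\end{equation}
The constants depend only on $a$ and $K$.
\end{lemma}

\begin{proof}
Let $g=\ml R(h\mu\mathbf 1_{B_L})$ with $L>0$, so that $0\le g\in H_0^1(\Omega)$. By \eqref{Rkernel}, $g\lesssim\mu$, and hence $g\lesssim h\mu$ for $|x|\ge R_1$. We can thus choose $\mu_0\approx\mu(0)$ such that $\mu\le\mu_0$ on $B_{R_1+1}$, and $g\le\mu_0h$ for $R_1\le|x|\le R_1+1$. The function $z=(g-\mu_0h)_+\mathbf 1_{B_{R_1+1}}$ lies in $H^1$ and satisfies $0\le z\le g$, so $z\in H_0^1(\Omega)$. Testing the equations for $g$ and $h$ with $z$ gives
\[
\int\bigl(z^2+r^2a\nabla z\cdot\nabla z\bigr)=\int h(\mu\mathbf 1_{B_L}-\mu_0)z\le0.
\]
So $z=0$, and letting $L\to\infty$ yields $\ml R(h\mu)\lesssim h\mu$. The lower bound follows from this bound for $1/\mu$ and the Cauchy--Schwarz inequality $h^2=(\ml Rh)^2\le\ml R(h\mu)\,\ml R(h/\mu)$.

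Next, $|f(y)-f(x)|\lesssim r\|\nabla f\|_\infty\sum_{i,\pm}\e^{\pm c_0(y_i-x_i)/r}$. Multiply by $\ml R(x,y)h(y)$, integrate in $y$, and apply the upper bound to $\mu=\e^{\pm c_0y_i/r}$. This gives \eqref{Lip} for $\ml R$. The estimate for $\ml R^2$ follows because $\ml R$ is positive and fixes $h$.
\end{proof}

From now on, $\ell$ is large and $r=\ell/N$. The constant $N\ge1/c_0$ is fixed and large in terms of $C_1$ and $\|u_1\|_1/M_1$.

\begin{prop}[A priori bound]\label{Prop-Apriori}
For large $\ell$, one has $1+\ml I(\ell)\lesssim\ell^{4-2p'}$.
\end{prop}

\begin{proof}
Let $f=\e^{-|x|/\ell}$ and $\varphi=\ml R(hf)$. By Lemma~\ref{Lem-Doob},
\[
\varphi\approx hf,\qquad|A\varphi|\lesssim\ell^{-2}\varphi,\qquad|\varphi-hf|\le C_1h/N.
\]
Take $\Phi=\eta(t/\ell)^m\varphi$ with an integer $m\ge2p'$. The data term in \eqref{Weak} is at least $M_1/2$ when $N$ and $\ell$ are large. Since $|\ml L\Phi|\lesssim\ell^{-2}\eta^{m-2}\varphi$, Young's inequality gives
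\[
\iint|u\,\ml L\Phi|\le\frac12\iint|u|^p\Phi+C\ell^{4-2p'}.
\]
The integral on the right is finite and can be absorbed. Finally, $\Phi\gtrsim h$ on $[0,\ell]\times B_\ell$.
\end{proof}

For $1<p<2$, we have $4-2p'<0$, which is already a contradiction. Assume now that $2\le p\le\frac73$.

\subsection{Testing with a free wave}

\begin{prop}[Recursion for the mass]\label{Prop-Rec}
For large $\ell$, uniformly in $\ell^{-1}\le\delta\le1$,
\begin{equation}\label{Rec}
1+\ml I(\ell)\lesssim\ell^{3-\frac7p}\bigl(\ml I(3\ell^2)-\ml I(\delta\ell^2)\bigr)^{\frac1p}+\bigl(\ell^{3-\frac7p}\delta^{\frac12}+\ell^{-\frac1{15}}\bigr)\ml I(3\ell^2)^{\frac1p}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the test function.} Fix $0\le f_0\in\ml C_0^\infty(B_4)$ with $f_0=1$ on $B_3$. Let $g$ solve $g_{tt}=\Delta g$ in $\R^3$ with $(g,g_t)=(0,f_0)$ at $t=-1$, and put $v(t,x)=g(t/\ell,x/\ell)$. By Kirchhoff's formula, $v\ge0$ for $t\ge0$, and $v=1+t/\ell$ on $[0,\ell]\times B_\ell$. Moreover, $v$ is supported where $||x|-t|\le5\ell$, and
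\[
|\partial_{t,x}^\alpha v|\lesssim\ell^{-|\alpha|}\mu_t(x),\qquad\mu_t(x):=\frac\ell{\ell+t}\,\e^{-||x|-t|/\ell}.
\]
We take
\[
\Phi=\eta(t/\ell^2)\,\ml R^2(hv)\ge0.
\]
By \eqref{Lip}, $|\ml R^2(hv)-hv|\le Ch/N$ with $C$ independent of $N$. Hence $\Phi\ge h/2$ on $[0,\ell]\times B_\ell$. At $t=0$, both $\Phi_t$ and $A\Phi$ are $O(\ell^{-1})$, so the data term in \eqref{Weak} is at least $M_1/2$ for large $\ell$. Therefore
\begin{equation}\label{Start}
1+\ml I(\ell)\lesssim\iint|u||\ml L\Phi|.
\end{equation}

Since $v_{tt}=\Delta v$, we have $\ml L\Phi=F_1+\eta F_2$, where
\begin{align*}
F_1&=-\eta A\ml R^2(hv_t)+\ell^{-2}\eta'\bigl(2\ml R^2(hv_t)-A\ml R^2(hv)\bigr)+\ell^{-4}\eta''\ml R^2(hv),\\
F_2&=\ml R^2(h\Delta v)+A\ml R^2(hv).
\end{align*}
Lemma~\ref{Lem-Doob} with $\mu=\mu_t$, together with $A\ml R^2=r^{-2}(\ml R-\ml R^2)$, gives
\begin{equation}\label{Pointwise}
|F_1|\lesssim\ell^{-3}h\mu_t,\qquad|F_2|\lesssim\ell^{-2}h\mu_t.
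\end{equation}
Only times $t\le2\ell^2$ occur. For $|x|\ge3\ell^2$, we then have $\mu_t\le\e^{-|x|/(3\ell)}$. By $|u|\le1+|u|^p$ and Proposition~\ref{Prop-Apriori}, this region contributes $o(1)$ to \eqref{Start}, and we absorb it on the left. On $Q=[0,2\ell^2]\times B_{3\ell^2}$, we use H\"older's inequality in the form
\[
\iint|u||F|\le\Bigl(\iint|u|^ph\Bigr)^{\frac1p}\|h^{-\frac1p}F\|_{L^{p'}}.
\]
By \eqref{Pointwise}, both $F_1$ and $F_2$ vanish where $h=0$.

\emph{Step 2: the main term.} We have $\int\mu_t^{p'}\dd x\lesssim\ell^{1+p'}(\ell+t)^{2-p'}$. Hence, for $\ell^{-1}\le\delta\le2$,
\[
\|h^{-\frac1p}F_1\|_{L^{p'}(\{t\le\delta\ell^2\})}\lesssim\ell^{\frac1{p'}-2}(\delta\ell^2)^{\frac3{p'}-1}=\ell^{3-\frac7p}\delta^{2-\frac3p}.
\]
Here $2-\frac3p\ge\frac12$. Splitting $Q$ at $t=\delta\ell^2$ gives the terms of \eqref{Rec} that contain $\ell^{3-7/p}$.

\emph{Step 3: the homogenization error.} Let $\|f\|_2=1$ and $w=\ml R^2f$, so that $\|A^{1/2}(1+r^2A)w\|_2\le r^{-1}$. Then
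\[
\langle F_2,f\rangle=\ml E(v,w)+\langle(h-1)\Delta v,w\rangle+\langle(h-1)v,Aw\rangle.
\]
By \eqref{h3}, the last two terms are $O(\ell^{-1/2}(\ell+t)^{-1})$. For the first, we apply Lemma~\ref{Lem-Compare} to a multiple of $v(t)$, with $y=0$, $s=t$ and shell width $5\ell$. For $t\le2\ell^2$, this gives
\[
\|F_2(t)\|_2\lesssim\ell^\eps\Bigl(\ell^{-2}+\ell^{-\frac12}(\ell+t)^{-\frac58}+\ell^{-1}\mathbf 1_{\{t\le6\ell\}}\Bigr)\lesssim\ell^{\eps-\frac38}(\ell+t)^{-\frac58}.
\]
We divide $Q$ into three parts.
\begin{itemize}
\item Where $|x|\le R_1$, \eqref{Pointwise} bounds the $L^{p'}$ norm of $h^{-1/p}F_2$ by $C\ell^{-2+1/p'}\lesssim\ell^{-1}$.
\item Where $||x|-t|\ge\ell^{1+\eps}$, \eqref{Pointwise} shows that this norm decays faster than any power of $\ell$.
\item On the rest, $h\ge\frac12$ and each time slice has measure $O(\ell^{5+\eps})$. Since $\frac12\le\frac1{p'}\le\frac47$, H\"older's inequality in $x$ bounds the norm by
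\[
C\ell^{\frac5{14}-\frac38+2\eps}\Bigl(\int_0^\infty(\ell+t)^{-\frac{5p'}8}\dd t\Bigr)^{\frac1{p'}}\lesssim\ell^{\frac5{14}-\frac38+\frac47-\frac58+2\eps}=\ell^{-\frac1{14}+2\eps}.
\]
\end{itemize}
For small $\eps$, we get $\|h^{-1/p}F_2\|_{L^{p'}(Q)}\lesssim\ell^{-1/15}$. This completes the proof of \eqref{Rec}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Blowup} in setting {\rm(I)}]
By Proposition~\ref{Prop-Apriori} and \eqref{Rec} with $\delta=1$, Lemma~\ref{Lem-Iter} applies with $\gamma=\min\{\frac7p-3,\frac1{15}\}$. If $2\le p<\frac73$, then $\gamma>0$, which is impossible.

If $p=\frac73$, then $\gamma=0$, and the lemma shows that $\ml I$ has a finite limit $\ml I(\infty)$. Fix $\delta\in(0,1)$ and let $\ell\to\infty$ in \eqref{Rec}. We obtain $1\le C\delta^{1/2}\ml I(\infty)^{1/p}$ with $C$ independent of $\delta$. This is false for small $\delta$.
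\end{proof}

\section{Blow-up outside a planar obstacle}

Assume (II). First take $\Phi=\zeta^mh$ in \eqref{Weak}, where $\zeta=\eta(t/\ell)\eta(|x|/\ell)$ and $m\ge2p'$ is an integer. By \eqref{h2}, $|\ml L\Phi|\lesssim\ell^{-2}\zeta^{m-2}h$, and the data term tends to $M_1$. As in Proposition~\ref{Prop-Apriori},
\begin{equation}\label{Apriori2}
1+\ml I(\ell)\lesssim\ell^{3-2p'}\log\ell
\end{equation}
for large $\ell$. This excludes $1<p<3$, so we assume that $3\le p<\frac{10}3$.

\subsection{An explicit scattered wave}

For $t\ge0$, put $z=t+i\ell$, $\rho=|x|$ and $d_\pm=|z\pm\rho|$. With principal branches, define
\[
Z=\sqrt{z-\rho}\,\sqrt{z+\rho},\qquad\Lambda=2\log\frac{2Z}{z+Z}.
\]
Both $z$ and $Z$ lie in the closed first quadrant. It follows that $|Z|^2=d_+d_-$, $|z+Z|\approx d_+\approx|z|+\rho$ and $\ell\le d_-\le d_+$. Hence
\begin{equation}\label{Lambda}
\re\Lambda=\log(d_-/d_+)+O(1),\qquad|\im\Lambda|\le\pi.
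\end{equation}
Write $\Box=\partial_t^2-\Delta$.

\begin{lemma}\label{Lem-Exact}
For $x\ne0$, one has $\Box(1/Z)=0$ and $\Box\bigl((\log\rho+\Lambda)/Z\bigr)=0$.
\end{lemma}

\begin{proof}
Both functions are holomorphic in $z$, so it suffices to check the identities for real $z>\rho$. In the coordinates $z=Z\cosh\vartheta$, $\rho=Z\sinh\vartheta$, we have
\[
\Box=\partial_Z^2+2Z^{-1}\partial_Z-Z^{-2}\Delta_\vartheta,\qquad\Delta_\vartheta=\partial_\vartheta^2+\coth\vartheta\,\partial_\vartheta,
\]
which gives the first identity. Further,
\[
\log\rho+\Lambda=\log(4Z)+\log\sinh\vartheta-2\log(1+\cosh\vartheta).
\]
The second identity follows from $\Box(Z^{-1}\log Z)=-Z^{-3}$ and $\Delta_\vartheta\log\sinh\vartheta=\Delta_\vartheta\log(1+\cosh\vartheta)=1$.
\end{proof}

Considering $\rho\le|z|/2$ and $\rho\ge|z|/2$ separately, we see that $\rho d_-/d_+\gtrsim\min\{\rho,\ell\}$. By \eqref{h2} and \eqref{Lambda}, we can fix $R_1\ge R_0$ so large that the following holds for $\rho\ge R_1$ and $\ell\ge4R_1$:
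\begin{equation}\label{Angle}
|\arg(h+\Lambda)|\le\frac\pi8,\qquad|\Lambda|\lesssim h,\qquad|\Lambda|\le\frac h2\ \text{ if }t,\rho\le\ell.
\end{equation}
Let $\chi=1-\eta(\rho/R_1)$ and
\[
\Psi=\chi\,\frac{h+\Lambda}Z+(1-\chi)\frac hz.
\]

\begin{lemma}[Properties of $\Psi$]\label{Lem-Psi}
One has $\re(\e^{i\pi/4}\Psi)\ge0$ for $t\ge0$, and $\re(\e^{i\pi/4}\Psi)\gtrsim h/\ell$ on $[0,\ell]\times B_\ell$. Moreover, for $0\le j\le3$,
\begin{equation}\label{PsiBounds}
|\partial_t^j\Psi|\lesssim h\,d_+^{-\frac12}d_-^{-\frac12-j},\qquad|\Box\Psi|+|\partial_t\Box\Psi|\lesssim h\langle x\rangle^{-1}(d_+d_-)^{-\frac32}.
\end{equation}
\end{lemma}

\begin{proof}
The arguments of $\e^{i\pi/4}/z$ and $\e^{i\pi/4}/Z$ lie in $[-\frac\pi4,\frac\pi4]$. With \eqref{Angle}, this gives both lower bounds. The first estimate in \eqref{PsiBounds} follows from $\partial_tZ=z/Z$ and $\partial_t\log(z+Z)=1/Z$.

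For $\rho\ge2R_1$, Lemma~\ref{Lem-Exact} and \eqref{h2} give
\[
\Box\Psi=\Box(h_1/Z)=-2Z^{-3}\,x\cdot\nabla h_1.
\]
For $\rho\le2R_1$, we have $d_\pm\approx|z|$ and $\Box(h/z)=2h/z^3$. There, the difference $\Psi-h/z$ is supported in $\rho\ge R_1$, and it is $O(|z|^{-3})$ together with its derivatives. These facts give the second estimate.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Blowup} in setting {\rm(II)}]
Take
\[
\Phi=\ell\,\eta\Bigl(\frac t{\ell^2}\Bigr)\eta\Bigl(\frac\rho{3\ell^2}\Bigr)\re\bigl(\e^{i\pi/4}\Psi\bigr)\ge0.
\]
Near $K$, this is $h$ times a function of $t$, so it may be used in \eqref{Weak}. At $t=0$, Lemma~\ref{Lem-Psi} gives $|\Phi|\lesssim h$ and $|\Phi_t|+|\Delta\Phi|\lesssim h/\ell$, while $\Phi\to h/\sqrt2$ pointwise as $\ell\to\infty$. So the data term tends to $M_1/\sqrt2$, and \eqref{Start} holds.

We have $\ml L\Psi=\Box\Psi+\Psi_{ttt}-\partial_t\Box\Psi$ and $\Delta\Psi=\Psi_{tt}-\Box\Psi$. On the support of $\Phi$, we have $\ell\le d_-\lesssim\ell^2$. Where the spatial cutoff varies, $d_\pm\approx\ell^2$ and every derivative gains a factor $\ell^{-2}$. Hence \eqref{PsiBounds} yields
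\begin{equation}\label{LPhi2}
|\ml L\Phi|\lesssim h\Bigl(\ell^{-1}d_+^{-\frac12}d_-^{-\frac32}+\ell\langle x\rangle^{-1}(d_+d_-)^{-\frac32}\Bigr).
\end{equation}
Now use $d_+\gtrsim\ell+\rho$ and $\int_\R d_-^{-3p'/2}\dd t\lesssim\ell^{1-3p'/2}$, and integrate over $\rho\le6\ell^2$. Since $\frac{10}7\le p'\le\frac32$, the two terms in the bracket have $L^{p'}$ norms at most
\[
C\ell^{-1}\ell^{\frac1{p'}-\frac32}\ell^{\frac4{p'}-1}=C\ell^{\frac32-\frac5p}\qquad\text{and}\qquad C\ell\,\ell^{\frac1{p'}-\frac32}\ell^{\frac2{p'}-\frac52}=C\ell^{-\frac3p},
\]
respectively. The first dominates. Since $h\lesssim\log\ell$ on the support of $\Phi$, H\"older's inequality gives
\[
1+\ml I(\ell)\lesssim\ell^{\frac32-\frac5p}(\log\ell)\,\ml I(6\ell^2)^{\frac1p}.
\]
The power of $\ell$ is negative for $p<\frac{10}3$. In view of \eqref{Apriori2}, this contradicts Lemma~\ref{Lem-Iter}.
\end{proof}

\begin{remark}\label{Rem-Plane}
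In the whole plane, take $h=1$ and $\Psi=1/Z$. Then \eqref{LPhi2} holds without its second term, and no logarithm appears. At $p=\frac{10}3$, Lemma~\ref{Lem-Iter} shows that $\ml I$ is bounded. The $L^{p'}$ norm of $\ml L\Phi$ over $t\le\delta\ell^2$ is at most $C\delta^{9/10}+o(1)$ as $\ell\to\infty$. The argument ending Section~\ref{Sec-Blow3} then gives blow-up whenever $\int u_1>0$.
\end{remark}

\appendix

\section{Periodic and random coefficient fields}\label{App}

We prove Corollary~\ref{Coro} by checking Definition~\ref{Def-Adm}. Let $\bar a$ be the homogenized matrix of $a^\sharp$. The linear change of variables $x=\bar a^{1/2}x'$ preserves the form of \eqref{Main}, the classes (a) and (b), and the decay of $a-a^\sharp$. So we may assume that $\bar a=\Id$.

In case (a), let $\phi_i$ be the periodic solution of mean zero to $\nabla\cdot a^\sharp(e_i+\nabla\phi_i)=0$. The field $a^\sharp(e_i+\nabla\phi_i)-e_i$ is periodic, divergence free and of mean zero. By Fourier series, it equals $\nabla\cdot\sigma_i$ for a periodic skew-symmetric $\sigma_i$. Next choose a periodic $\psi_{ij}$ that makes $a^\sharp(\phi_ie_j+\nabla\psi_{ij})-\sigma_ie_j$ divergence free. Let $E_{ij}$ be the mean of this field, and construct $\tau_{ij}$ as before. Then \eqref{H1} and \eqref{H3} hold. The identity \eqref{theta} was derived from \eqref{H1} alone, and its mean over a period cell is \eqref{H2}.

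In case (b), we use \cite[Definition~2.1, Proposition~2.2 and Lemma~2.4]{DO} in dimension three. In the notation there, $(\phi,\sigma,\psi,\tau)=(\varphi^1,\sigma^1,\varphi^2,\sigma^2)$ and $E_{ij}=\bar a^2_ie_j$. These results provide \eqref{H1} and, since $a^\sharp$ is symmetric, \eqref{H2}. They also state that $\phi,\sigma,\nabla\psi,\nabla\tau$ are stationary and that, for every $m<\infty$,
\[
\mathbb E\bigl([(\phi,\nabla\phi,\sigma,\nabla\psi)](x)^m\bigr)\le C_m,\qquad\mathbb E\bigl([(\psi,\tau)](x)^m\bigr)\le C_m\langle x\rangle^{\frac m2}.
\]
Because the gradients are stationary, the random variables
\[
\langle x-z\rangle^{-\frac12}\,[(\psi,\tau)-(\psi,\tau)_z](x)
\]
have moments of every order, bounded uniformly in $x$ and $z$. Markov's inequality with $m\eps>6$ and the Borel--Cantelli lemma give \eqref{H3} almost surely for all $x,z\in\frac12\mathbb Z^3$ and all rational $\eps>0$. Covering unit balls by lattice balls extends the bounds to all $x,z\in\R^3$. The exceptional event does not depend on $K$, $a-a^\sharp$, $p$ or the data. This completes the proof.\qed

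\end{document}
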